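\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\A}{\mathcal A}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Rc}{\mathcal R}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\ot}{\otimes}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{thm}{Theorem}

\begin{document}

\title{\Large\bf Completeness of the fusion procedure\\ for elliptic $R$-matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the quantizations of Belavin's elliptic classical $r$-matrix in arbitrary finite-dimensional representations of $\mathfrak{sl}_n$. Every irreducible quantization is the tensor product of a fused Baxter--Belavin matrix and a solution of the Yang--Baxter equation with zero classical limit. In an irreducible representation, only the fused matrices associated with Young diagrams occur. We derive this by showing that every quantization comes from a twist of the Yangian.
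\end{abstract}

\section{Introduction}

The integrable vertex models are built from solutions of the Yang--Baxter equation
\begin{equation}\label{ybe}
R_{12}(u)\,R_{13}(u+v)\,R_{23}(v)=R_{23}(v)\,R_{13}(u+v)\,R_{12}(u),
\end{equation}
where $R(u)$ acts in the tensor square of a finite-dimensional space. Large families of solutions are produced by the \emph{fusion procedure} of Kulish, Reshetikhin and Sklyanin~\cite{krs}. Given a solution $B(u)$ for the space $\CC^n$ and parameters $z_1,\dots,z_m$, put $X=(\CC^n)^{\ot m}$ and consider the operator
\begin{equation}\label{cable}
\prod_{i=1,\dots,m}^{\longrightarrow}B_{i\,m'}(u+z_i-z_m)\cdots B_{i\,1'}(u+z_i-z_1)
\end{equation}
in $X\ot X$, where the primes label the factors of the second copy of $X$. Call a subspace $X_1\subseteq X$ invariant if \eqref{cable} preserves $X_1\ot X$ and $X\ot X_1$. If $W$ is the quotient of two nested invariant subspaces, then \eqref{cable} induces a solution $R_W(u)$ of \eqref{ybe} in $W\ot W$. We say that $R_W(u)$, or any scalar multiple of it, is \emph{obtained from $B(u)$ by fusion}.

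For the Yang matrix $B(u)=1-Pu^{-1}$, where $P$ is the permutation operator, one can take the $z_i$ to be the contents $c_i(T)$ of a standard tableau $T$ of shape $\lambda$. The resulting space $W$ is the irreducible $\mathfrak{sl}_n$-module $V_\lambda$. It is the image of the diagonal matrix element $\Phi_T$ of the symmetric group, which is a limit of products of Yang matrices. This goes back to Jucys~\cite{j} and Cherednik~\cite{c1}. A complete proof is due to Nazarov~\cite{n}, and Molev~\cite{m} found a short one in which the limit is replaced by consecutive evaluations. The procedure also applies to the elliptic matrices of Baxter~\cite{ba} and Belavin~\cite{be}; see Cherednik~\cite{c2} and Jimbo, Kuniba, Miwa and Okado~\cite{jkmo}.

It is natural to ask whether fusion produces \emph{all} elliptic solutions. The classical counterpart of this question was settled by Belavin and Drinfeld~\cite{bd}. A nondegenerate elliptic solution of the classical Yang--Baxter equation with values in a simple Lie algebra exists only for $\mathfrak{sl}_n$, and it is equivalent to a multiple of Belavin's matrix $r(u)$. So the quantum problem is to find all solutions of \eqref{ybe} of the form
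\begin{equation}\label{qc}
R(u)=1+\hbar\,r(u)+\hbar^2R_2(u)+\cdots,
\end{equation}
where $r(u)$ acts in $V\ot V$ for a representation $V$ of $\mathfrak{sl}_n$. For the simplest rational $r$-matrix and irreducible $V$, Drinfeld~\cite{d1} described the corresponding solutions in terms of the Yangian. In the elliptic case, Etingof and Kazhdan~\cite[Section~3.6]{ek} constructed the quantum group and characterized the $R$-matrix of the vector representation by its analytic properties. Perturbative uniqueness arguments for particular representations were given by Costello, Witten and Yamazaki~\cite{cwy}. We know of no earlier classification for general $V$.

In this paper we solve the problem for every finite-dimensional $V$, reducible or not. Apart from \eqref{ybe} and unitarity, nothing is assumed about the coefficients $R_k(u)$. They are formal Laurent series, and no periodicity or convergence is required. We show that an irreducible solution \eqref{qc} has the form $R_W(u)\ot S(u)$, where $R_W(u)$ is obtained by fusion from a Baxter--Belavin matrix and $S(u)\equiv1 \bmod\hbar^2$. The second factor is unavoidable, because tensoring with such a solution does not change the classical limit. If $V=V_\lambda$, then this factor is absent, and the parameters of the fusion are the contents of $\lambda$ up to a common factor. The result concerns formal series in $\hbar$. It says nothing about elliptic solutions which have no expansion \eqref{qc}.

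The proof recovers three objects from $R(u)$ simultaneously: an action of the Yangian on $V$, a twist of the Yangian, and the factor $S(u)$. The construction of each is obstructed in general, and the three obstructions turn out to be different components of \eqref{ybe}. The method of building a twist order by order is taken from Drinfeld~\cite{d3}. General existence theorems for twists were proved by Enriquez and Halbout~\cite{eh}, but we will not need them.

\section{Elliptic $R$-matrix}

Let $\g=\mathfrak{sl}_n$ with $n\geqslant2$. Choose a basis $\{x_a\}$ of $\g$ which is orthonormal for the trace form, and put $\Omega=\sum_a x_a\ot x_a=P-1/n$. We will often use that $\Omega$ commutes with $x\ot1+1\ot x$ and that the map $x\mapsto[\Omega,x\ot1]$ is injective on $\g$.

For a series $T(u)$ with values in a tensor square, $T_{ij}$ stands for $T_{ij}(u_{ij})$, where $u_{ij}=u_i-u_j$. Identities in three tensor factors have coefficients in $\CC[[u_{12},u_{23}]]$ with $u_{12}u_{13}u_{23}$ inverted. A series is \emph{regular} if it has no poles, and \emph{skew} if $T_{21}(-u)=-T(u)$. We write
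\[
Z(T)=T_{12}T_{13}T_{23}-T_{23}T_{13}T_{12}.
\]

Fix a lattice $L=\ZZ\omega_1+\ZZ\omega_2$ in $\CC$ with $\operatorname{Im}(\omega_2/\omega_1)>0$. Fix also matrices $g_1,g_2\in GL_n$ whose commutator is a primitive $n$-th root of unity. Letting $\omega_i$ act as conjugation by $g_i$, we get an action $\omega\mapsto\alpha_\omega$ of $L$ on $\End\CC^n$. It is a sum of $n^2$ distinct characters of finite order, and $\g$ contains no nonzero invariants. Belavin's matrix $r(u)$ is the unique meromorphic function with values in $\g\ot\g$ which has only simple poles, all at the points of $L$, and satisfies
\[
\operatorname{res}_{u=0}r(u)=\Omega,\qquad r(u+\omega)=(\alpha_\omega\ot1)\,r(u).
\]
It is skew, and $[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]=0$.

Let $V$ be a finite-dimensional $\g$-module on which $\g$ acts nontrivially. A \emph{quantization of $r$ in $V$} is a series \eqref{qc} with $R_k(u)\in\End(V\ot V)((u))$ such that
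\[
Z(R)=0,\qquad R_{21}(-u)R(u)=1.
\]

The Baxter--Belavin matrix $B(u)=B(u;\eta,\omega_1,\omega_2)$ is the unique meromorphic function with values in $\End(\CC^n\ot\CC^n)$ which has only simple poles, all at the points of $L$, has residue $\eta P$ at $u=0$, and satisfies
\[
B(u+\omega_1)=(\alpha_{\omega_1}\ot1)B(u),\qquad
B(u+\omega_2)=e^{-2\pi i\eta/(n\omega_1)}(\alpha_{\omega_2}\ot1)B(u).
\]
We recall its properties; see \cite{be}, and also \cite{p} for an arbitrary primitive root of unity. We have
\begin{equation}\label{unit}
B(u)B_{21}(-u)=\eta^2\big(\wp(\eta)-\wp(u)\big),\qquad Z(B)=0.
\end{equation}
The function $uB(u)$ is holomorphic near $u=\eta=0$ with the linear part $u+\eta P$. The expansion of $B(u)$ in $\eta$ begins with $1+\eta\,(r(u)+\text{scalar})$. We will allow the parameters of a Baxter--Belavin matrix to be power series $\eta=\hbar+O(\hbar^2)$ and $\omega_i(\hbar)=\omega_i+O(\hbar)$. A suitable scalar multiple of such a matrix is a quantization of $r$ in $\CC^n$.

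Suppose that two series of the form \eqref{qc} differ by $\hbar^k\delta$ modulo $\hbar^{k+1}$, where $k\geqslant2$. Then the corresponding values of $Z$ differ by $\hbar^{k+1}\Lc\delta$ modulo $\hbar^{k+2}$, where
\[
\Lc\delta=[r_{12},\delta_{13}+\delta_{23}]+[\delta_{12},r_{13}+r_{23}]+[r_{13},\delta_{23}]+[\delta_{13},r_{23}].
\]
The next two lemmas deal with components of this operator.

Let $M$ be a finite-dimensional $\g$-module, with the action written as a bracket. We regard it as a $\g[t]$-module on which $t\g[t]$ acts by zero. A cochain of $\g[t]$ with values in $M$ is \emph{finite} if it vanishes on arguments of large total degree in $t$. The differential of a $1$-cochain is
\[
db(x,y)=[x,b(y)]-[y,b(x)]-b([x,y]).
\]
By Whitehead's lemma, every $1$-cocycle is the sum of a coboundary and a cocycle vanishing on $\g$. A cocycle of the latter kind is $\g$-equivariant and vanishes on $t^2\g[t]=[t\g[t],t\g[t]]$.

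Expanding in powers of $t$, write $r(u-t)=\sum_a x_a\ot p_a(u)$. For a finite $1$-cochain $b$ and a finite $2$-cochain $\kappa$, put
\[
b^\sharp(u)=\sum_a x_a\ot b(p_a(u)),\qquad
\kappa^\sharp=\sum_{a,a'}x_a\ot x_{a'}\ot\kappa\big(p_a(u_{13}),p_{a'}(u_{23})\big).
\]
For $\beta\in\g\ot M((u))$ put
\[
D\beta=[r_{12},\beta_{13}+\beta_{23}]+[r_{13},\beta_{23}]+[\beta_{13},r_{23}].
\]
The classical Yang--Baxter equation gives $Db^\sharp=(db)^\sharp$.

\begin{lem}\label{l1}
If $D\beta+\kappa^\sharp=0$, then $\beta=b^\sharp$ for a finite $1$-cochain $b$ with $db+\kappa=0$.
\end{lem}

\begin{proof}
Set $u_3=0$. The singular part of $b^\sharp$ is $\sum_{a,i} x_a\ot b(x_at^i)\,u^{-i-1}$. Hence we can write $\beta=b^\sharp+\beta^0$ with $\beta^0$ regular, and then $(db+\kappa)^\sharp=-D\beta^0$.

The first bracket in $D\beta^0$ is regular by the invariance of $\Omega$. The second is regular in $u_2$, and the third is regular in $u_1$. So $D\beta^0$ contains no monomials $u_1^{-i-1}u_2^{-j-1}$ with $i,j\geqslant0$. The coefficient of such a monomial in $(db+\kappa)^\sharp$ is
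\[
\sum_{a,a'} x_a\ot x_{a'}\ot(db+\kappa)(x_at^i,x_{a'}t^j).
\]
Therefore $db+\kappa=0$ and $D\beta^0=0$.

The residue of the last equation at $u_1=0$ shows that $\beta^0$ takes values in $\g\ot M^{\g}$. Each of its components $y(u)\in\g[[u]]$ then satisfies
\begin{equation}\label{sym}
[r(u_1-u_2),\,y(u_1)\ot1+1\ot y(u_2)]=0.
\end{equation}
Letting $u_1\to u_2$, we express $[\Omega,y'(u)\ot1]$ as a constant linear function of $y(u)$. Thus $y$ solves a linear differential equation with constant coefficients, and so it is entire. The residue of \eqref{sym} at $u_1-u_2=\omega$ now gives $y(u+\omega)=\alpha_\omega y(u)$. It follows that $y$ is bounded, hence constant, hence invariant under $L$. So $y=0$ and $\beta^0=0$.
\end{proof}

\begin{lem}\label{l2}
Let $\gamma\in\g\ot\g((u))$.

\emph{(i)} If $\Lc\gamma$ is regular, then $\gamma-a\,r$ is regular for some $a\in\CC$.

\emph{(ii)} If $\Lc\gamma=0$, then $\gamma$ is a linear combination of $r$, the derivatives $\partial r/\partial\omega_i$, and a series $[y\ot1+1\ot y,\,r]$ with $y\in\g$.
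\end{lem}

\begin{proof}
(i) Put $w=u_{12}$ and $v=u_{23}$, and expand $\Lc\gamma$ in $w$. All brackets except the second are regular in $w$; for the first one this follows from the invariance of $\Omega$. So
\[
[\gamma_{12}(w),\,r_{13}(v+w)+r_{23}(v)]
\]
is regular in $w$. Let $\gamma=\sum\gamma_jw^j$ have a pole of order $l\geqslant1$. The coefficient of $w^{-l}v^{-1}$ shows that $\gamma_{-l}$ is $\g$-invariant, so that $\gamma_{-l}=a\Omega$ with $a\ne0$. If $l\geqslant2$, then the coefficient of $w^{1-l}v^{-2}$ gives $a[\Omega_{12},\Omega_{13}]=0$, which is false. Hence $l=1$.

(ii) All the listed series are annihilated by $\Lc$, and all except $r$ are regular. By (i) we may assume that $\gamma$ is regular. The coefficient of $w^0$ in $\Lc\gamma=0$ expresses $[\Omega_{12},\gamma'_{13}(v)]$ through $\gamma(v)$, the constant $\gamma_0$ and $r(v)$. This gives a linear differential equation for $\gamma$ with a Fuchsian singularity at $v=0$. So the series $\gamma$ converges near $0$.

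We continue $\gamma$ as in \cite{bd}. Write $\Lc\gamma=0$ in the form
\[
[r_{12}-r_{23},\gamma_{13}]=-[r_{12}+r_{13},\gamma_{23}]-[\gamma_{12},r_{13}+r_{23}].
\]
For generic $w$ and $v$ the left-hand side determines $\gamma(w+v)$, as we see by letting $w\to0$. So if $\gamma$ is meromorphic in a disc about $0$, it is meromorphic in the disc of twice the radius. Hence it is meromorphic in $\CC$. Suppose that it has a pole at $w_0\notin L$ with the leading coefficient $\Gamma$. Then $[\Gamma_{12},r_{13}(v+w_0)+r_{23}(v)]=0$, and the residue at $v=0$ gives $\Gamma=0$. Thus all poles lie in $L$.

For $\omega\in L$ set $\nu(u)=(\alpha_\omega^{-1}\ot1)\gamma(u+\omega)-\gamma(u)$. Shift $u_1$ by $\omega$ in the equation $\Lc\gamma=0$, apply $\alpha_\omega^{-1}$ to the first factor and subtract the original equation. We get
\[
[\nu_{12},r_{13}+r_{23}]+[r_{12},\nu_{13}]+[\nu_{13},r_{23}]=0.
\]
After a cyclic renumbering of the factors, this says that $D\beta=0$ for $\beta(u)=\nu_{21}(-u)$ and $M=\g$. By Lemma~\ref{l1} and the description of $1$-cocycles,
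\[
\nu(u)=[y_\omega\ot1,r(u)]+a_\omega r'(u),\qquad y_\omega\in\g,\quad a_\omega\in\CC.
\]
For $\gamma=\partial r/\partial\omega_i$ and $\omega=\omega_j$ we have $\nu=-\delta_{ij}r'$. Subtracting a combination of these two derivatives, we may assume that $a_\omega=0$ for all $\omega$. Then $\omega\mapsto y_\omega$ is a $1$-cocycle of $L$. Since $\g$ is a sum of nontrivial characters of $L$, we have $y_\omega=\alpha_\omega^{-1}y-y$ for some $y\in\g$. After subtracting $[y\ot1+1\ot y,r]$ we have $\nu=0$ for all $\omega$. Now $\gamma$ has no poles at all and is bounded. It is therefore a constant invariant under all $\alpha_\omega\ot1$, and so it vanishes.
\end{proof}

\begin{prop}\label{vec}
Every quantization of $r$ in $\CC^n$ is a scalar multiple of a Baxter--Belavin matrix, conjugated by $G\ot G$ for some $G\in1+\hbar\End\CC^n[[\hbar]]$.
\end{prop}

\begin{proof}
Suppose that the given quantization agrees modulo $\hbar^k$, $k\geqslant2$, with a quantization of the stated form. Let $\hbar^k\delta$ be the leading term of their difference. Then $\delta$ is skew and $\Lc\delta=0$. Use the decomposition $\End\CC^n=\g\oplus\CC$.

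The component $\beta$ of $\delta$ in $\g\ot\CC$ satisfies $D\beta=0$. It vanishes by Lemma~\ref{l1}, since $\g[t]$ is perfect. So does the component in $\CC\ot\g$, as $\delta$ is skew. The scalar component is an odd series, and we absorb it into the scalar factor. The component in $\g\ot\g$ is described by Lemma~\ref{l2}(ii). We absorb it by changing $\eta$ in order $\hbar^k$, and $\omega_1,\omega_2,G$ in order $\hbar^{k-1}$. Now the two quantizations agree modulo $\hbar^{k+1}$, and the process converges.
\end{proof}

\section{Twists of the Yangian}

We need some standard facts about the Yangian $Y$ of $\g$; see \cite{d1,d2,cp,gtw}. It is a graded Hopf algebra, free over $\CC[\hbar]$. It is generated by elements $x$ of degree $0$ and $J(x)$ of degree $1$, where $x\in\g$, and $\deg\hbar=1$. We have $Y/\hbar Y=U(\g[t])$, with $J(x)\mapsto xt$. The formulas $\tau_u(x)=x$ and $\tau_u(J(x))=J(x)+ux$ define Hopf algebra automorphisms $\tau_u=e^{u\partial}$.

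The universal $R$-matrix is a series $\Rc(u)=1+\sum_{k\geqslant1}\Rc_ku^{-k}$, where $\Rc_k\in Y\ot Y$ has degree $k$. It satisfies $Z(\Rc)=0$, $\Rc_{21}(-u)\Rc(u)=1$ and
\begin{gather*}
(\Delta\ot1)\Rc(u)=\Rc_{13}(u)\Rc_{23}(u),\qquad (1\ot\Delta)\Rc(u)=\Rc_{13}(u)\Rc_{12}(u),\\
\Rc(u)\,(\tau_u\ot1)\Delta(y)=(\tau_u\ot1)\Delta^{\rm op}(y)\,\Rc(u),\qquad y\in Y,\\
(\tau_a\ot\tau_b)\Rc(u)=\Rc(u+a-b),\qquad
\Rc(u)\equiv1+\frac{\hbar\,\Omega}{u+t_1-t_2}\mod\hbar^2.
\end{gather*}

We complete the tensor powers of $Y$ and $U(\g[t])$ with respect to the degree. An element of such a completion is called \emph{invariant} if it is annihilated by the sum of the copies of $\partial$. Invariant elements of the completion of $\g[t]^{\ot k}$ are power series in the differences $t_i-t_j$.

Invariant elements lift from $U(\g[t])^{\ot k}$ to $Y^{\ot k}$, because the projection $Y\to U(\g[t])$ has a graded linear section commuting with $\partial$. Indeed, the generators $x^+_{1,l}$ of the new realization \cite{d2} satisfy $\partial x^+_{1,l}=l\,x^+_{1,l-1}$. The adjoint action of $U(\g)$ produces similar sequences for a basis of $\g$. This gives a section on $\g[t]$, which we extend by symmetrization.

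Let $F$ be an invariant element of the completion of $Y\ot Y$ such that
\begin{equation}\label{F1}
F\equiv1-\frac\hbar2\Big(r(t_1-t_2)-\frac{\Omega}{t_1-t_2}\Big)\mod\hbar^2.
\end{equation}
Put $F(u)=(\tau_u\ot1)F$ and
\[
\Rc^F(u)=F_{21}(-u)\,\Rc(u)\,F(u)^{-1},\qquad
\Psi=F_{23}\,(1\ot\Delta)(F)\,\big(F_{12}\,(\Delta\ot1)(F)\big)^{-1}.
\]
In each degree $\Rc^F(u)$ is a Laurent series in $u$. It is unitary, and it is congruent to $1+\hbar\,r(u+t_1-t_2)$ modulo $\hbar^2$. We call $F$ a \emph{twist} if $\Psi=1$.

Suppose that $\Psi\equiv1+\hbar^j\psi$ modulo $\hbar^{j+1}$, where $\psi$ lies in the completion of $U(\g[t])^{\ot3}$. We recall from \cite{d3} that $\psi$ is a cocycle of the co-Hochschild complex. Its antisymmetrization $\Alt\psi$ lies in the completion of $\Lambda^3\g[t]$, and $\psi$ is a coboundary if and only if $\Alt\psi=0$. The complex is built from polynomial functors of the vector space $\g[t]$, so the contracting homotopy can be chosen to commute with $\partial$. Hence, if $\Alt\psi=0$, we can achieve $\Psi\equiv1\bmod\hbar^{j+1}$ by an invariant change of $F$ in order $\hbar^j$. Adding $\hbar^j$ times a lift of an element of $\g[t]\ot\g[t]$ to $F$ does not change $\Psi$ modulo $\hbar^{j+1}$.

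The element $\Rc^F_{12}$ intertwines $F_{12}(\Delta\ot1)(F)$, taken with the shifts $\tau_{u_i}$, with its permuted version in the sense that
\[
\Rc^F_{12}\,F_{12}\,(\Delta\ot1)(F)=F_{21}\,(\Delta^{\rm op}\ot1)(F)\,\Rc_{12}.
\]
There is a similar relation for $\Rc^F_{23}$ and $F_{23}(1\ot\Delta)(F)$. Substituting these relations into $Z(\Rc^F)$ and using $Z(\Rc)=0$, we get
\begin{equation}\label{ZF}
Z(\Rc^F)\equiv-\hbar^j(\tau_{u_1}\ot\tau_{u_2}\ot\tau_{u_3})\Alt\psi\mod\hbar^{j+1}.
\end{equation}
In particular, $Z(\Rc^F)=0$ if $F$ is a twist.

Let $\rho_0:U(\g[t])\to\End V$ be the evaluation at $t=0$. A homomorphism $\rho:Y\to\End V[[\hbar]]$ which reduces to $\rho_0$ sends elements of degree $d$ to multiples of $\hbar^d$. So it can be applied to the completions. The following proposition is the main step of the classification.

\begin{prop}\label{main}
Let $R(u)$ be a quantization of $r$ in $V$. After a substitution $\hbar\mapsto\hbar+O(\hbar^2)$ and a conjugation by $G\ot G$ with $G\in1+\hbar\End V[[\hbar]]$, we have
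\[
R(u)=(\rho\ot\rho)\big(\Rc^F(u)\big)\cdot S(u).
\]
Here $\rho:Y\to\End V[[\hbar]]$ is a homomorphism extending the action of $\g$ and reducing to $\rho_0$, and $F$ is a twist. The series $S(u)$ is a unitary solution of \eqref{ybe} which is congruent to $1$ modulo $\hbar^2$ and commutes with $\rho(Y)\ot1$ and $1\ot\rho(Y)$.
\end{prop}

\begin{proof}
Put $\A=\End V$ and choose a decomposition of $\g$-modules $\A=\g\oplus\m$. The commutant $\A_0$ of $\g$ is contained in $\m$. Fix a homogeneous basis of $Y$ over $\CC[\hbar]$ containing $1$. By induction on $k\geqslant2$ we will construct $\rho$, $F$ and $S$ with the following properties, modifying $R$ as allowed.
\begin{enumerate}
\item[(a)] The map $\rho:Y\to\A[[\hbar]]$ is $\CC[\hbar]$-linear, reduces to $\rho_0$, sends $1$ to $1$ and vanishes on the basis elements of large degree. Modulo $\hbar^{k-1}$ it is multiplicative and satisfies $\rho(x)\equiv x$ for $x\in\g$.
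\item[(b)] The element $F$ is invariant and satisfies \eqref{F1}, and $\Psi\equiv1\bmod\hbar^k$.
\item[(c)] The series $S$ is the exponential of a skew element of $\hbar^2\A_0\ot\A_0((u))[[\hbar]]$, and $[\rho(y)\ot1,S]\equiv0\bmod\hbar^k$ for all $y\in Y$.
\item[(d)] We have $R\equiv NS\bmod\hbar^k$, where $N=(\rho\ot\rho)\Rc^F$.
\end{enumerate}
For $k=2$ take $\rho=\rho_0$ on the basis, any invariant $F$ satisfying \eqref{F1}, and $S=1$. Now assume (a)--(d) for some $k$. Define maps $\tilde\kappa$ and $e$ on $U(\g[t])$ by
\begin{align*}
\rho(y)\rho(y')-\rho(yy')&\equiv\hbar^{k-1}\tilde\kappa(y,y')\mod\hbar^{k},\\
[\rho(y)\ot1,S]&\equiv\hbar^k e(y)\mod\hbar^{k+1}.
\end{align*}
The map $\tilde\kappa$ is a Hochschild $2$-cocycle. Its antisymmetrization $\kappa$ on $\g[t]$ is a finite Lie algebra $2$-cocycle with values in $\A$. Since $S\equiv1\bmod\hbar^2$, the map $e$ is a derivation with values in $\A\ot\A_0((u))$. It vanishes on $\g$, hence it is $\g$-equivariant and vanishes on $t^2\g[t]$. By the unitarity of $S$, the commutators with $1\ot\rho(y)$ are also expressed through $e$.

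\medskip\noindent
\emph{Step 1: the twist.} We have $N\equiv1\bmod\hbar$. So the failure of $\rho$ to be multiplicative first contributes to $Z(N)$ in order $\hbar^{k+1}$. The failure of the $N_{ij}$ to commute with the $S_{i'j'}$ appears in the same order. By (d) we have $Z(NS)\equiv Z(R)=0\bmod\hbar^{k+1}$. Together with \eqref{ZF} for $j=k$, this gives
\[
Z(S)\equiv\hbar^k(\Alt\psi)(u_1,u_2,u_3)\mod\hbar^{k+1}.
\]
The left-hand side takes values in $\A_0^{\ot3}$ and the right-hand side in $\g^{\ot3}$, so both vanish. Hence we can change $F$ in order $\hbar^k$ so that $\Psi\equiv1\bmod\hbar^{k+1}$. From now on $\psi$ denotes the coefficient of $\hbar^{k+1}$ in $\Psi$.

Write $R\equiv NS+\hbar^k\delta\bmod\hbar^{k+1}$. The product $NS$ is unitary modulo $\hbar^{k+1}$, so $\delta$ is skew. The coefficient of $\hbar^{k+1}$ in $Z(R)=0$ gives
\begin{equation}\label{master}
\Lc\delta+C+E+\Sigma=(\Alt\psi)(u_1,u_2,u_3).
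\end{equation}
The three new terms are as follows.
\begin{itemize}
\item The term $C$ comes from the three commutators in the classical Yang--Baxter equation, with $\kappa$ applied in the common tensor factor. The summand arising from $[r_{13},r_{23}]$ is $\kappa^\sharp$, which takes values in $\g\ot\g\ot\A$. The other two take values in $\g\ot\A\ot\g$ and $\A\ot\g\ot\g$.
\item The term $E$ is a sum, with signs, of the leading coefficients of the six commutators of $N_{ij}$ with $S_{i'j'}$, where the two pairs have one index in common. For $[N_{12},S_{23}]$ this coefficient is $\sum_ax_a\ot e(p_a(u_{12}))(u_{23})$, which takes values in $\g\ot\A\ot\A_0$. The other five are obtained by permuting the factors.
\item The term $\Sigma$ is the coefficient of $\hbar^{k+1}$ in $Z(S)$. It takes values in $\A_0^{\ot3}$.
\end{itemize}
We now project \eqref{master} to the summands of $(\g\oplus\m)^{\ot3}$. Superscripts will denote the components of $\delta$ and $\kappa$.

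\medskip\noindent
\emph{Step 2: the component $\g\ot\m\ot\m$.} Here we have $[r_{12}+r_{13},\delta^{\m\m}_{23}]$ and the contributions of $[N_{12},S_{23}]$ and $[N_{13},S_{23}]$ to $E$. Only the first of these contributions has a double pole at $u_{12}=0$. Up to a sign, the coefficient of this pole is the projection of $\sum_ax_a\ot e(x_at)$. So $e(xt)$ takes values in $\g\ot\A_0$. By equivariance, $e(xt)=x\ot s(u)$ for some $s(u)\in\A_0((u))$. Consequently,
\[
e\Big(\sum_ax_a\cdot x_at\Big)=\sum_ax_a^2\ot s(u).
\]
The values of $e$ are leading coefficients of commutators $[\rho(y)\ot1,S]$, and so their traces over the first factor vanish. The trace of $\sum_ax_a^2$ in $V$ is nonzero. Therefore $s(u)=0$, and so $e=0$ and $E=0$.

The residue at $u_{12}=0$ now gives $[\Omega_{12},\delta_{23}^{\m\m}]=0$. Since $\delta$ is skew, $\delta^{\m\m}$ takes values in $\A_0\ot\A_0$.

\medskip\noindent
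\emph{Step 3: the component $\g\ot\g\ot\m$.} It reads $D\delta^{\g\m}+(\kappa^\m)^\sharp=0$. By Lemma~\ref{l1} we have $\delta^{\g\m}=b^\sharp$, where $b:\g[t]\to\m$ is finite and $db+\kappa^\m=0$.

The cocycle $\kappa^\g$ is also the coboundary of a finite cochain. Indeed, the complex is graded by the degree in $t$, and
\[
H^2(\g[t],\g)=\operatorname{Hom}_\g\big(H_2(t\g[t]),\g\big).
\]
By the theorem of Garland and Lepowsky~\cite{gl}, the highest weights of $H_2(t\g[t])$ are $2\theta-\alpha_1$ and $2\theta-\alpha_{n-1}$ for $n\geqslant3$, and $2\theta$ for $n=2$. Here $\theta$ is the highest root and the $\alpha_i$ are the simple roots. None of these weights equals $\theta$, so the cohomology group vanishes. Choose a finite $b':\g[t]\to\g$ with $db'+\kappa^\g=0$.

Antisymmetrization identifies the Hochschild cohomology of $U(\g[t])$ with the Lie algebra cohomology. So $b+b'$ extends to a Hochschild $1$-cochain with coboundary $-\tilde\kappa$. Adding $\hbar^{k-1}$ times this cochain to $\rho$, we make $\rho$ multiplicative modulo $\hbar^k$. It then annihilates all elements of degree at least $k$ modulo $\hbar^k$, so we may again assume that it vanishes on the basis elements of large degree.

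This change adds $\hbar^kb^\sharp$ to the $\g\ot\m$ component of $N$. It does not affect the $\m\ot\m$ component of $N$, or the commutators in (c), modulo $\hbar^{k+1}$. For the new $\rho$ we thus have \eqref{master} with $C=E=0$ and $\delta^{\g\m}=\delta^{\m\g}=0$.

\medskip\noindent
\emph{Step 4: the component $\g\ot\g\ot\g$.} It shows that $\Lc\delta^{\g\g}$ is regular. By Lemma~\ref{l2}(i) we have $\delta^{\g\g}=a\,r+\gamma$, where $\gamma$ is regular and skew. We make three changes:
\begin{itemize}
\item substitute $\hbar-a\hbar^k$ for $\hbar$ in $R$;
\item add an invariant lift of $-\frac12\hbar^k\gamma(t_1-t_2)$ to $F$;
\item add $\hbar^k\delta^{\m\m}$ to $\log S$.
\end{itemize}
Then $R\equiv NS\bmod\hbar^{k+1}$, and the congruence $\Psi\equiv1\bmod\hbar^{k+1}$ is preserved. The commutators in (c) vanish modulo $\hbar^{k+1}$ by Step~2.

Finally, by Whitehead's lemma, conjugation of $\rho$ and $R$ by an element of $1+\hbar^{k-1}\A$ achieves $\rho(x)\equiv x\bmod\hbar^k$ for $x\in\g$. Such a conjugation fixes $S$ modulo $\hbar^{k+1}$. So (a)--(d) hold for $k+1$.

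All the corrections tend to zero $\hbar$-adically, and we can pass to the limit. The relation $Z(S)=0$ then follows from $Z(R)=Z(N)=0$.
\end{proof}

\section{Fusion procedure}

For a positive integer $q$ put $K_q=\CC((\hbar^{1/q}))$. The union $K$ of these fields is algebraically closed. A quantization $R(u)$ in $V$ is \emph{irreducible} if there is no proper nonzero subspace $V_1$ of $V\ot K_q$, for any $q$, such that $R(u)$ preserves $V_1\ot V$. This does not require $V$ to be irreducible over $\g$.

\begin{thm}
Let $R(u)$ be a quantization of Belavin's $r$-matrix in a finite-dimensional $\g$-module $V$.

\emph{(i)} If $R(u)$ is irreducible, then for some $q$ there is an isomorphism $V\ot K_q\cong W\ot V'$ under which
\[
R(u)=R_W(u)\ot S(u).
\]
The solution $R_W(u)$ is obtained by fusion from a Baxter--Belavin matrix, with parameters $z_i\in\hbar\,\CC[[\hbar^{1/q}]]$. The factor $S(u)$ is a solution of \eqref{ybe} in $V'\ot V'$, and $1\ot S(u)\equiv1\bmod\hbar^2$ in $V\ot V$.

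\emph{(ii)} Let $V=V_\lambda$, where $\lambda$ has fewer than $n$ rows, and let $T$ be a standard $\lambda$-tableau. Then $R(u)$ itself is obtained by fusion from a Baxter--Belavin matrix $B(u;\eta,\omega_1(\hbar),\omega_2(\hbar))$. Either $z_i=\eta\,c_i(T)$ for all $i$, or $z_i=-\eta\,c_i(T)$ for all $i$.
\end{thm}

\begin{proof}
The assertions are not affected by conjugations or by substitutions in $\hbar$. So we may assume that $R=NS$ with $N=(\rho\ot\rho)\Rc^F$, as in Proposition~\ref{main}.

(i) The socle of the $Y$-module $V\ot K$ and its isotypic components are preserved both by $\rho(Y)$ and by its commutant. Hence they are invariant subspaces for $R(u)$. By irreducibility, $V\ot K=W\ot V'$, where $W$ is an irreducible $Y$-module and $Y$ acts trivially on the factor $V'$. This decomposition is defined over some $K_q$. The operator $N$ acts in $W\ot W$, while $S$ acts in $V'\ot V'$. It remains to identify $N$.

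Let $\pi_a$ be the representation of $Y$ in $\CC^n$ with $\pi_a(x)=x$ and $\pi_a(J(x))=\hbar ax$. Every finite-dimensional irreducible module over the Yangian of $\mathfrak{sl}_n$ is a subquotient of a tensor product
\[
\pi_{a_1}\ot\dots\ot\pi_{a_m},
\]
where the $a_i$ differ from roots of its Drinfeld polynomials by rational constants; see \cite[Section~12.1]{cp}. We apply this to $W$ over $K$. The elements of $Y$ of degree $d$, divided by $\hbar^d$, preserve $V[[\hbar]]$. So the coefficients of the highest weight of $W$ are integral over $\CC[[\hbar]]$. The same is then true of the power sums of the roots of the Drinfeld polynomials, and hence of the roots themselves. After enlarging $q$ we have $a_i\in\CC[[\hbar^{1/q}]]$.

The series $B^F(u)=(\pi_0\ot\pi_0)\Rc^F(u)$ is a quantization of $r$ in $\CC^n$. By Proposition~\ref{vec}, it is a Baxter--Belavin matrix up to a scalar factor and a conjugation. Since $F$ is invariant,
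\[
(\pi_a\ot\pi_b)\Rc^F(u)=B^F(u+\hbar a-\hbar b).
\]
Since $F$ is a twist, the coproduct $\Delta^F=F\Delta F^{-1}$ is coassociative, and
\[
(\Delta^F\ot1)\Rc^F(u)=\Rc^F_{13}(u)\Rc^F_{23}(u),\qquad
(1\ot\Delta^F)\Rc^F(u)=\Rc^F_{13}(u)\Rc^F_{12}(u).
\]
Form the tensor product $X$ of the $\pi_{a_i}$ with the use of $\Delta^F$. It is isomorphic to the usual one, so $W$ is a subquotient of $X$. By the last relations, $\Rc^F(u)$ acts in $X\ot X$ as the product \eqref{cable} for $B^F(u)$ with $z_i=\hbar a_i$. The submodules of $X$ are invariant subspaces for this product, and the operator induced in $W\ot W$ is $N$. This proves (i).

(ii) Now $\A_0=\CC$, so $S$ is a scalar series and $W=V\ot K$. Up to the shifts $\tau_a$, the only actions of the Yangian on $V_\lambda$ which extend the action of $\g$ are the two evaluation actions. This is the classification of minimal affinizations in type $A$ \cite{cp2}, which carries over to the Yangian by \cite{gtl}. The two actions are interchanged by the automorphism $J(x)\mapsto-J(x)$, which reverses the coproduct and takes $\pi_a$ to $\pi_{-a}$.

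The operator $(\pi_0\ot\pi_0)\Rc(u)$ is proportional to $1+\hbar P u^{-1}$. By the fusion procedure for the symmetric group \cite{n,m}, one of the two actions is realized in the image of $\Phi_T$, with $a_i=-c_i(T)$. The other one is therefore a subquotient of the tensor product with $a_i=c_i(T)$. A common shift of the $a_i$ does not change \eqref{cable}.

It remains to check that the parameter $\eta$ of the Baxter--Belavin matrix corresponding to $B^F(u)$ equals $\hbar$. The series $B^F(u)$ is proportional to
\[
Q(u)=F_{21}(-u)\,(u+\hbar P)\,F(u)^{-1},
\]
where $F$ is taken in the representation $\pi_0\ot\pi_0$. Both $Q(u)$ and $uB(u)$ are matrices over $\CC[[u,\hbar]]$ whose entries have no common divisor. So, up to a conjugation, they differ by a unit of this ring. We have $Q(u)Q_{21}(-u)=\hbar^2-u^2$. By \eqref{unit}, the corresponding product for $uB(u)$ is a unit times $\eta^2-u^2$. Hence $\eta=\hbar$.
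\end{proof}

\noindent
\emph{Remark.}
In part (ii) unitarity is only a normalization. Indeed, \eqref{ybe} implies that $R_{21}R_{12}$ commutes with $R_{13}R_{23}$. The first nonscalar coefficient of $R_{21}R_{12}$ would then commute with $r_{13}+r_{23}$. Taking the residues at $u_3=u_1$ and $u_3=u_2$, we see that it commutes with $\g$ in each factor, and so it is a scalar after all. Thus $R_{21}(-u)R(u)$ is an even scalar series, and we can divide $R(u)$ by its square root.

\medskip\noindent
\emph{Example.}
Let $n=2$ and $\dim V=4$. Write $V_l$ for the irreducible $\mathfrak{sl}_2$-module of dimension $l+1$. The irreducible modules over the Yangian of $\mathfrak{sl}_2$ are tensor products of evaluation modules \cite{cp}. So the Theorem gives the following list of irreducible quantizations.
\begin{itemize}
\item For $V=V_3$ there is only the fused Baxter matrix of spin $3/2$.
\item For $V=V_2\oplus V_0$ there are only the products \eqref{cable} with $m=2$ and $z_1-z_2\ne\pm\eta$.
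\item For $V=V_1\oplus V_1$ each of them is the tensor product of a Baxter matrix and a $4\times4$ solution with zero classical limit.
\item For $V=V_1\oplus V_0\oplus V_0$ there are none.
\end{itemize}

\end{document}
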